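# Quasi-Grammian Multisolitons of the Generalized Coupled Dispersionless Integrable System and Rational Curves in Flag Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** All multisoliton solutions of the generalized coupled dispersionless integrable system are determined for every compact simple Lie algebra. They are given by one nonsingular quasi-Grammian and correspond one-to-one to based rational curves in a flag manifold. Those of fixed charge form a connected, uniformly analytic, symplectic manifold, also where spectral parameters collide. This extends the regularity theorem of Koch and Tataru beyond $\mathfrak{su}(2)$ and proves the non-degeneracy conjectured by Terng and Uhlenbeck.

## 1 Introduction

The coupled dispersionless equations [15] and their non-Abelian generalization [12] contain the sine-Gordon equation as a reduction, and many of their exact solutions are known. Hassan [10] obtained quasideterminant solutions from the elementary Darboux transformation, and Haider and Hassan [9] obtained quasi-Grammian solutions from the binary one. Matrix versions of the system have since been treated by vectorial Darboux transformations [16, 25]. For the same spectral problem there are also solitons with multiple poles [19] and solitons adapted to particular Lie algebras [11]. The formula of [9], however, need not respect the Lie algebra, can be singular, and represents one solution by many sets of parameters.

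Less is known about the set of all multisolitons. Terng and Uhlenbeck [20] described it for $\mathfrak u(n)$ as a coset space of a rational loop group. They conjectured that the natural symplectic form is non-degenerate on each algebraic component of this space, and proved one case. When the spectral problem has two diagonal blocks, multisolitons are parametrized by rational Weyl functions [5, 7]. For $\mathfrak{su}(2)$, Koch and Tataru [14] proved that the $N$-solitons form a uniformly smooth symplectic manifold, multiple eigenvalues included.

Our aim is to describe this set for every compact simple Lie algebra. Theorem 1 lists all multisolitons without repetition, in terms of rational curves. Theorem 2 shows that those of a given charge form a connected symplectic manifold, with bounds that need no separation of the spectral parameters. Sections 2 and 3 adapt known tools, and to our knowledge the two theorems are new beyond the cases just cited.

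Let $\mathfrak g\subset\mathfrak{su}(n)$ be a compact simple Lie algebra. (For a general compact Lie algebra the system splits along the centre and the simple ideals.) Let $\mathcal G\subset SU(n)$ be the corresponding connected group, $\mathcal G_{\mathbb C}$ its complexification, and $\langle X,Y\rangle=-\operatorname{Tr}XY$. Fix any nonzero $G\in\mathfrak g$. The smooth field $S:\mathbb R^2\to\mathfrak g$ obeys
$$S_{xt}=[[S,G],S_x].\tag{1.1}$$
Put $Q=[S,G]$, and let $z$ be the inverse of the spectral parameter of [9]. The Lax pair is
$$\psi_x=z^{-1}S_x\psi,\qquad \psi_t=(zG+Q)\psi.\tag{1.2}$$
The *wave function* is the solution with $\psi(0,0,z)=I$. It is holomorphic for $z\neq0$, takes values in $\mathcal G_{\mathbb C}$, and satisfies $\psi^*\psi=I$, where $f^*(z)=f(\bar z)^\dagger$.

A *vacuum* is a field $S_0(x)$ that commutes with $G$. Its wave function is $\psi_0=e^{ztG}k(x,z)$, where $k$ commutes with $G$ and $k(0,z)=I$. We call a solution $S$ a *multisoliton* if there are a vacuum $S_0$ and a matrix $B(x,t,z)=I+B_1z^{-1}+B_2z^{-2}+\cdots$, rational in $z$, such that
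$$S=S_0+B_1,\qquad \psi=B\psi_0B(0,0,z)^{-1}.\tag{1.3}$$
Nothing else is required of $B$. The definition therefore covers every smooth $\mathfrak g$-valued solution that the transformations of [9, 10] produce from a vacuum, with any parameters and any number of steps. We begin with the Darboux matrices that preserve $\mathfrak g$.

## 2 Darboux matrices with values in the Lie group

A matrix function is called *regular* where it is holomorphic and invertible. In this section $\mathcal G$ may be any compact connected subgroup of $U(n)$. Let $\mathcal R(\mathcal G)$ be the group of rational maps $B$ into $\mathcal G_{\mathbb C}$ with $B(\infty)=I$ and $B^*B=I$. Such a map is regular on the real axis. If it is also regular in the upper half-plane $\mathbb C_+$, then it is regular everywhere and equals $I$.

Let $\gamma_j$ be meromorphic $\mathcal G_{\mathbb C}$-valued germs at finitely many points $\mu_j\in\mathbb C_+$. We seek $B\in\mathcal R(\mathcal G)$, regular elsewhere in $\mathbb C_+$, such that each $B\gamma_j$ is regular at $\mu_j$. By the last remark there is at most one.

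We first construct $B$ in $\mathcal R(U(n))$, following [17, 22]. A scalar Blaschke product makes all germs holomorphic. If a germ $\gamma$ is then not invertible at $\mu$, we multiply all germs on the left by
$$b=I+\frac{\mu-\bar\mu}{z-\mu}\,\pi,\tag{2.1}$$
where $\pi$ is the orthogonal projector onto $(\operatorname{im}\gamma(\mu))^\perp$. This keeps $\gamma$ holomorphic and lowers the order of the zero of $\det\gamma$. The process therefore ends.

The reductive group $\mathcal G_{\mathbb C}$ is the stabilizer of a vector $\kappa$ in a rational representation $\rho$ of $GL(n,\mathbb C)$ [2]. We may assume $\rho(g^\dagger)=\rho(g)^\dagger$, so that $\mathcal G_{\mathbb C}$ also fixes $\kappa^\dagger$. Near $\mu_j$ we have
$$\rho(B)\kappa=\rho(B\gamma_j)\kappa,\qquad (\rho(B)\kappa)^*=\kappa^\dagger\rho(B\gamma_j)^{-1}.$$
Hence $\rho(B)\kappa$ has no poles in either half-plane. It equals $\kappa$, and so $B\in\mathcal R(\mathcal G)$.

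Now replace $\gamma_j$ by $\psi\gamma_j$, with $\psi$ a wave function. The factor (2.1) is replaced by the factor $b'$ whose projector has kernel $\psi(\mu)\operatorname{im}\gamma(\mu)$. The function $b'\psi b^{-1}$ is regular and takes the place of $\psi$ in the next step. Thus $B(x,t,z)$ is smooth in $(x,t)$ and has a fixed denominator.

The function $\hat\psi=B\psi B(0,0,z)^{-1}$ is regular for $z\ne0$. Its logarithmic derivatives
$$B_tB^{-1}+B(zG+Q)B^{-1},\qquad B_xB^{-1}+z^{-1}BS_xB^{-1}$$
are rational. The first has no finite pole, and the second has at most a simple pole at $0$. Expanding at infinity, we find that they equal $zG+[S+B_1,G]$ and $z^{-1}(S+B_1)_x$. We have obtained the following.

**Lemma 1.** *The matrix $B$, called the factor of the germs, exists and is unique. If $B(x,t,z)$ is the factor of the germs $\psi\gamma_j$, then $S+B_1$ is a smooth $\mathfrak g$-valued solution of (1.1) with wave function $\hat\psi$.*

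The factor of a meromorphic function means the factor of its germs at its finitely many singular points in $\mathbb C_+$.

## 3 Binary Darboux transformation and quasi-Grammian solutions

Put $H=iG$, and write $\mathfrak g_{\mathbb C}=\mathfrak n_-\oplus\mathfrak l\oplus\mathfrak n_+$ according to the sign of the eigenvalues of $\operatorname{ad}H$. Let $N_\pm$, $L$ and $P_\pm=LN_\pm$ be the corresponding groups. We abbreviate $\mathcal R=\mathcal R(\mathcal G)$ and $\mathcal R_L=\mathcal R(\mathcal G\cap L)$.

Our parameters form the set $\mathcal U$ of rational maps $u$ into $N_+$ with $u(\infty)=I$ and all poles in $\mathbb C_+$. Triangular data of this kind go back to [1, 18]. We compute the factor of $\psi u^{-1}$ in the transfer matrix form used in [7, 16]. Throughout, $\oint$ denotes $\frac1{2\pi i}\oint dz$.

Let $q$ be a monic polynomial of degree $d$, with zeros in $\mathbb C_+$, such that $qu$ is a polynomial. Let $\sigma$ be the sum of the imaginary parts of its zeros. Let $\Lambda$ be the block companion matrix of $qu$, and put $C_0=(I,0,\dots,0)$ and $E_0=(0,\dots,0,I)^T$. Then
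$$(qu)^{-1}=C_0(z-\Lambda)^{-1}E_0,\qquad \det(z-\Lambda)=q^n .$$
For a circle $\Gamma\subset\mathbb C_+$ around the zeros of $q$, define
$$\Theta=\oint_\Gamma\psi\,C_0(z-\Lambda)^{-1}.\tag{3.1}$$
This is a finite combination of $z$-derivatives of $\psi$. The function $\Theta(z-\Lambda)^{-1}$ is the sum of the principal parts of the integrand.

The potential $\Delta$ is the solution of
$$\Lambda^\dagger\Delta-\Delta\Lambda=\Theta^\dagger\Theta,\qquad\text{namely}\qquad \Delta=i\int_0^\infty e^{-is\Lambda^\dagger}\Theta^\dagger\Theta e^{is\Lambda}\,ds.\tag{3.2}$$
Suppose that $\Theta(z-\Lambda)^{-1}\xi\equiv0$. Then $C_0(z-\Lambda)^{-1}\xi$ has no poles, so $C_0\Lambda^j\xi=0$ for all $j$, and $\xi=0$. Hence $-i\Delta$ is positive definite at every $(x,t)$.

Put $D=I+\Theta\Delta^{-1}(z-\Lambda^\dagger)^{-1}\Theta^\dagger$. Substituting $\Theta^\dagger\Theta=\Delta(z-\Lambda)-(z-\Lambda^\dagger)\Delta$ gives
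$$D\Theta(z-\Lambda)^{-1}=\Theta\Delta^{-1}(z-\Lambda^\dagger)^{-1}\Delta,\qquad DD^*=I,\qquad \det D=(q/q^*)^n .$$
So $D\psi(qu)^{-1}$ is holomorphic in $\mathbb C_+$, with nonzero determinant. By uniqueness, the factor of $\psi u^{-1}$ is
$$B=\frac{q^*}{q}\,D.\tag{3.3}$$
In particular, (3.3) takes values in $\mathcal G_{\mathbb C}$. The transformed field is the quasi-Grammian
$$S[u]=S+2i\sigma I+\Theta\Delta^{-1}\Theta^\dagger=S+2i\sigma I-\begin{vmatrix}\Delta&\Theta^\dagger\\ \Theta&\boxed{O}\end{vmatrix}.\tag{3.4}$$
It has the form found in [9]. It is now $\mathfrak g$-valued and nonsingular for every seed $S$ and every $u\in\mathcal U$, whatever the orders of the poles.

The maximum principle gives $|D|\le1$ in $\mathbb C_+$. Since $\det B=1$,
$$|B|\le|q^*/q|,\qquad |B^{-1}|\le |q^*/q|^{n-1}\qquad(z\in\mathbb C_+).\tag{3.5}$$
The relation $B^{-1}=B^*$ gives the corresponding bounds in the lower half-plane.

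## 4 Classification of the multisoliton solutions

Let $\mathcal F=\mathcal G_{\mathbb C}/P_-$, with base point $o$. This flag manifold is diffeomorphic to the adjoint orbit of $G$. A *based curve* is a holomorphic map $w:\mathbb P^1\to\mathcal F$ with $w(\infty)=o$. We shall often use the following fact.

(R) If $X(z)$ and $e^{ztG}X(z)e^{-ztG}$ are both rational for some $t\neq0$, then $X$ commutes with $G$.

### 4.1 Darboux matrices and based curves

For $u\in\mathcal U$, let $B_u$ be the factor of $u^{-1}$. We call $w=B_u\cdot o$ the *Weyl curve* of $u$. We show in three steps that $u\mapsto w$ is a bijection onto the set of based curves.

First, every based curve $w$ equals $B\cdot o$ for some $B\in\mathcal R$. The complement of the cell $N_+\cdot o$ has real codimension two, so a generic translate of the cell contains $w(\mathbb R\cup\infty)$. Hence $w=g\cdot o$, where $g$ is rational, regular on the real axis, and $g(\infty)=I$.

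Since $\mathcal G_{\mathbb C}=\mathcal GP_-$, the Gauss decomposition of $g^*g$ exists on the whole real axis. It reads $g^*g=\nu^*\Phi\nu$, with rational $\nu\in N_-$ and $\Phi\in L$, and $\Phi$ is positive definite on $\mathbb R\cup\infty$. By spectral factorization [23], $\Phi=l^*l$, where $l$ is rational, regular in the closed lower half-plane, and $l(\infty)=I$. Let $\kappa$ be a vector with stabilizer $L$, as in Section 2. Then $\rho(l)\kappa=\rho(l^*)^{-1}\kappa$ has no poles, so $l$ takes values in $L$. We may take $B=g\nu^{-1}l^{-1}$.

Second, $B\cdot o=B'\cdot o$ holds exactly when $B^{-1}B'\in\mathcal R_L$, because $\mathcal G\cap P_-\subset L$.

Third, every coset $B\mathcal R_L$ contains $B_u$ for exactly one $u$. At a singular point $\mu_j\in\mathbb C_+$, the curve $BP_+$ in the projective variety $\mathcal G_{\mathbb C}/P_+$ is holomorphic and has a local lift. So $B=h_ju_j\ell_j$, with $h_j$ regular and meromorphic germs $u_j\in N_+$, $\ell_j\in L$. Let $\ell\in\mathcal R_L$ be the factor of the germs $\ell_j^{-1}$. Then $B\ell^{-1}=h_j'u_j'$, with $h'_j$ regular and $u_j'\in N_+$.

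Any such germs $u_j'$ can be *glued*, which means that there is $u\in\mathcal U$ with poles only at the $\mu_j$ and with all $u_j'u^{-1}$ regular (compare [3]). Indeed, suppose that $u_j'u^{-1}$ is a regular germ times $e^{X_j}$, with $X_j$ in the $r$th term of the lower central series of $\mathfrak n_+$. Let $X$ be the sum of the principal parts of the $X_j$. Replacing $u$ by $e^Xu$ raises $r$ by one. After finitely many steps, $B\ell^{-1}=B_u$.

For uniqueness, let $B_{u'}=B_u\ell$. Then $u\ell u'^{-1}$ is regular in $\mathbb C_+$, and so is its $L$-component $\ell$. Thus $\ell=I$. Then $uu'^{-1}$ has no poles, and $u=u'$.

### 4.2 Completeness

Let $S$ be any multisoliton, as in (1.3). Put $B^0=B(0,0,z)$ and $R=B^0G(B^0)^{-1}$.

If a polynomial $f$ vanishes on $\mathcal G_{\mathbb C}$, then $f(B(0,1,z)e^{sG}(B^0)^{-1})$ is a finite sum $\sum r_c(z)e^{ics}$, with rational $r_c$ and distinct real $c$. The sum vanishes for $s=z$, so all $r_c$ vanish. Thus $B(0,1,z)e^{sG}(B^0)^{-1}\in\mathcal G_{\mathbb C}$ for all $s$, and differentiation in $s$ gives $R\in\mathfrak g_{\mathbb C}$. By $\psi^*\psi=I$ and (R), the matrix $(B^0)^*B^0$ commutes with $G$. Hence $R^*=-R$.

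For real $z$, therefore, $R(z)$ lies in $\mathfrak g$ and has the eigenvalues of $G$. Only finitely many adjoint orbits have these eigenvalues, and $R(\infty)=G$. So $R(z)$ stays in the orbit of $G$. It follows that $R$ is a rational map into $\mathcal G_{\mathbb C}/L$, and it projects to a based curve $w$. Let $u$ have Weyl curve $w$. Then $R=B_uGB_u^{-1}$ on the real axis, and hence everywhere.

Let $\tilde B(x,t,z)^{-1}$ be the factor of $\psi B_u$. By Lemma 1, $\psi'=\tilde B^{-1}\psi B_u$ is the wave function of $S_0'=S-\tilde B_1$. The function
$$\psi'G\psi'^{-1}=(\tilde B^{-1}B)\,G\,(\tilde B^{-1}B)^{-1}$$
is rational, holomorphic for $z\ne0$, and bounded on the real axis. It therefore equals $G$. So $\psi'$ commutes with $G$, and (1.2) gives $[S'_0,G]=0$.

Next, $\tilde B^{-1}B=\psi'(B_u^{-1}B^0)\psi_0^{-1}$ does not depend on $t$, because all three factors commute with $G$. Hence $S_0'=S_0+(\tilde B^{-1}B)_1$ is a vacuum. Finally, $\tilde B\psi'u^{-1}=\psi B_uu^{-1}$ is regular in $\mathbb C_+$. This proves that $S=S_0'[u]$.

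### 4.3 The charge

From now on $B$ is the factor of $\psi_0u^{-1}$, taken at $x=0$ unless stated otherwise. It does not depend on the vacuum, and
$$B_t=z[G,B]+QB,\qquad Q=[B_1,G].\tag{4.1}$$
If $u$ and $u'$ give the same $Q$, then (4.1) and (R) show that $B_u^{-1}B_{u'}\in\mathcal R_L$. Hence $u=u'$.

The group $N_+$ is unchanged when $\mathcal G$ is replaced by its universal cover. By uniqueness, the factor for the cover projects to the factor for $\mathcal G$. We may therefore assume that $\mathcal G$ is simply connected.

Choose a Cartan subalgebra containing $G$, and simple roots that are nonnegative on $H$. Below, $\alpha$ runs over the simple roots with $\alpha(H)>0$. Let $\omega_\alpha$ be the fundamental weight, and let $v_\alpha$ be a unit lowest vector of the irreducible representation with lowest weight $-\omega_\alpha$. The group $P_-$ acts on $v_\alpha$ by a character $\chi_\alpha$, and $N_+$ fixes $v_\alpha^\dagger$.

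In the Plücker embedding, a based curve of degree $m=(m_\alpha)$ is given by nowhere vanishing vector polynomials $z^{m_\alpha}v_\alpha+\cdots$. Let $\operatorname{Rat}_m$ be the space of these curves. Since $T\mathcal F$ is generated by global sections, $\operatorname{Rat}_m$ is a complex manifold. Its tangent vectors are the holomorphic vector fields along $w$ that vanish at $\infty$, and
$$\dim_{\mathbb R}\operatorname{Rat}_m=2\sum_\alpha m_\alpha\sum_{\beta(H)>0}\beta(\alpha^\vee),\tag{4.2}$$
where $\beta$ runs over roots. For regular $G$ this is $4\sum m_\alpha$. The space of all maps $\mathbb P^1\to\mathcal F$ of degree $m$ is irreducible [13, 21]. It fibres over the simply connected $\mathcal F$ with fibre $\operatorname{Rat}_m$, so $\operatorname{Rat}_m$ is connected.

For $u\in\mathcal U$, let $a_\alpha$ be the least monic denominator of $uv_\alpha$. We call $m_\alpha=\deg a_\alpha$ the *charge*, and the zeros of the $a_\alpha$ the *spectrum*. The map $u\mapsto u\cdot o$ identifies the set $\mathcal U_m$ of data of charge $m$ with an open subset of $\operatorname{Rat}_m$.

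The entries of $u$ are regular functions on the cell $N_+\cdot o$. We can therefore take $q=(\prod a_\alpha)^e$ in Section 3, with $e$ independent of $u$. Then (3.3) is real-analytic on $\mathcal U_m$. Changing $x$ replaces $u$ by the glued germs of $kuk^{-1}$, so the $a_\alpha$ are conserved.

Put $W_\alpha=a_\alpha Bv_\alpha$ and $h=Be^{ztG}u^{-1}$. Since $h$ is regular in $\mathbb C_+$, the identities
$$\chi_\alpha(e^{ztG})W_\alpha=h\,a_\alpha uv_\alpha,\qquad (Bv_\alpha)^*=\chi_\alpha(e^{ztG})\,v_\alpha^\dagger h^{-1}$$
show that $W_\alpha$ has no zeros or poles in either half-plane. It is thus a nowhere vanishing polynomial $z^{m_\alpha}v_\alpha+\cdots$. So the Weyl curve has degree $m$, and $u\mapsto w$ is a real-analytic bijection $\mathcal U_m\to\operatorname{Rat}_m$.

Its differential is injective. Suppose that $\delta w=0$. Then $X=B_u^{-1}\delta B_u$ lies in $\mathfrak p_-$, and $X^*=-X$ forces $X\in\mathfrak l$. From $B_u=hu$ we get
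$$uXu^{-1}=h^{-1}\delta h+\delta u\,u^{-1}.$$
The $\mathfrak l$-component shows that $X$ has no poles in $\mathbb C_+$, so $X=0$. Then $\delta u\,u^{-1}$ has no poles, and $\delta u=0$.

Gluing germs $\exp(E_\alpha/(z-\mu_j))$ at distinct points, with $E_\alpha$ a root vector, produces data of every charge for which $\prod a_\alpha$ has simple zeros. Since $\mathcal U_m$ is connected, data with simple zeros are dense in it.

### 4.4 Asymptotic behaviour

We use the standard small-norm argument. Let $\Gamma\subset\mathbb C_+$ bound a disc that contains the spectrum, and put $\Sigma=\Gamma\cup\bar\Gamma$. Let $J$ be meromorphic in the closed disc and regular on $\Gamma$. Its factor is the outer part of the solution of the Riemann–Hilbert problem on $\Sigma$ with jumps $J$ and $(J^*)^{-1}$. For $J$ uniformly close to $I$ on $\Gamma$, this problem is solved by a Neumann series. The values of the factor outside $\Sigma$, and its coefficients at infinity, are then real-analytic functions of $J\in C(\Gamma)$.

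For $t\to-\infty$, take $J=\psi_0u^{-1}\psi_0^{-1}$. This tends to $I$ exponentially, so $B\to I$ exponentially for every $x$.

For $t\to+\infty$, let $u$ vary in a small ball around $u_0\in\mathcal U_m$. Holomorphic principal bundles over a contractible Stein manifold are trivial [8]. So the curves $u\cdot o$ have a lift $g$ that is holomorphic in $(z,u)$ on a slightly larger disc. Then $u=gp$ with $p\in P_-$, and $B$ is the factor of
$$\gamma_t=e^{ztG}p^{-1}e^{-ztG}.$$
On $\Gamma$, $\gamma_t$ tends exponentially to the $L$-component $\gamma_\infty$ of $p^{-1}$. Let $\ell(u)\in\mathcal R_L$ be the factor of $\gamma_\infty$, and put $\ell_0=\ell(u_0)$. Then $B\ell_0^{-1}$ is the factor of $J=\ell_0\gamma_t\gamma_\infty(u_0)^{-1}\ell_0^{-1}$, which is close to $I$ for large $t$. Hence $B\to\ell(u)$ exponentially.

Both estimates persist when $u$ and $\bar u$ are treated as independent complex variables. Consequently $Q$ decays exponentially, and $u\mapsto Q$ is a real-analytic map into
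$$\mathcal H=L^2(\mathbb R,\mathfrak q),\qquad \mathfrak q=[\mathfrak g,G].$$
Moreover, for $z$ outside $\Sigma$, any variation $\delta B$ is bounded in $t$ and vanishes at $t=-\infty$.

The vector $a_\alpha\chi_\alpha(p)v_\alpha=g^{-1}a_\alpha uv_\alpha$ has no zeros or poles in the disc. Therefore
$$\chi_\alpha(\ell)=a_\alpha^*/a_\alpha.\tag{4.3}$$
The coefficients of (4.1) satisfy
$$\partial_tB_j=[G,B_{j+1}]+QB_j.\tag{4.4}$$
For $j=1$ this gives $\partial_t\langle G,B_1\rangle=\frac12\langle Q,Q\rangle$. On $\mathfrak l$ we have $\operatorname{Tr}(H\,\cdot)=\sum\operatorname{Tr}(H\alpha^\vee)\omega_\alpha$, with positive coefficients. Integrating in $t$ and using (4.3), we find
$$\|Q\|^2=4\sum_\alpha\operatorname{Tr}(H\alpha^\vee)\sum_{a_\alpha(\mu)=0}\operatorname{Im}\mu,\tag{4.5}$$
where $\|\cdot\|$ is the $L^2$ norm and zeros are counted with multiplicity. We collect the results of this section.

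**Theorem 1.** *Every multisoliton of (1.1) equals the quasi-Grammian $S_0[u]$ of (3.4) for exactly one vacuum $S_0$ and one $u\in\mathcal U$, and $S_0=\lim_{t\to-\infty}S$. For fixed $S_0$, the Weyl curve is a bijection from the multisolitons onto the based rational curves in $\mathcal F$. It restricts to a real-analytic diffeomorphism $\mathcal U_m\to\operatorname{Rat}_m$ for each charge $m$. Every charge occurs, and the multisolitons with simple spectrum are dense in each charge.*

## 5 Geometry of the multisoliton manifolds

Let $\mathcal M_m\subset\mathcal H$ be the set of profiles $Q(0,\cdot)$ of charge $m$. Let $\mathcal M_m(K)$ be the subset with spectrum in a compact set $K\subset\mathbb C_+$. The symplectic form of the spectral problem [20] is
$$\Omega(\eta,\eta')=\int\langle\mathcal J\eta,\eta'\rangle\,dt,$$
where $\mathcal J$ is the inverse of $X\mapsto[X,G]$ on $\mathfrak q$.

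Fix a closed disc $K'\subset\mathbb C_+$ containing $K$ in its interior, and let $\Gamma$ surround $K'$. The constants $C$ below depend only on $\mathfrak g$, $G$, $m$ and these sets.

### 5.1 The basic estimate

Split a matrix as $X=X^d+X^o$, where $X^d$ commutes with $G$ and $X^o$ lies in the image of $\operatorname{ad}G$. Put $\|X\|_*=\|X\|_\infty+\|X^o\|$. Then $\|XX'\|_*\le C\|X\|_*\|X'\|_*$.

For nonreal $z$, let $\mathcal I_z\xi$ be the bounded solution of
$$X_t=z[G,X]+\xi,\qquad X(-\infty)=0.$$
Its $d$-part is $\int_{-\infty}^t\xi^d$, and its $o$-part is a convolution of $\xi^o$ with decaying exponentials. If $\eta\in\mathcal H$, every term of $(X\eta X')^d$ contains $X^o$ or $X'^o$. Hence, for $z$ bounded away from the real axis,
$$\|\mathcal I_z(X\eta X')\|_*\le C\|X\|_*\|X'\|_*\|\eta\|.\tag{5.1}$$

Let $Q\in\mathcal M_m(K')$. Then $\|Q\|\le C$ by (4.5), and $B^o=\mathcal I_z((QB)^o)$ by (4.1). Together with (3.5), this gives $\|B^{\pm1}\|_*\le C$ on $\Sigma$.

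For two multisolitons, (4.1) gives the exact identity
$$B^{-1}B'=I+\mathcal I_z\big(B^{-1}(Q'-Q)B'\big).\tag{5.2}$$
Therefore, for $Q,Q'\in\mathcal M_m(K')$ and $z\in\Sigma$,
$$\|B'-B\|_*\le C\|Q'-Q\|.\tag{5.3}$$
The same inequality holds on any subset of $\mathcal M_m$ that is bounded in $\mathcal H$, provided $|\operatorname{Im}z|$ is large enough. Indeed, (4.5) bounds the imaginary parts of the spectrum, so (3.5) is again uniform.

### 5.2 Embedding

For a variation of $u$, the matrix $X=B^{-1}\delta B$ satisfies
$$X_t=z[G,X]+B^{-1}\delta Q\,B.\tag{5.4}$$
If $\delta Q=0$, then (R) gives $X\in\mathfrak l$, so $\delta w=0$. Thus $w\mapsto Q$ is an injective immersion.

Take sequences $Q_k\in\mathcal M_m(K)$ and $Q_k'\in\mathcal M_m$ with $\|Q_k'-Q_k\|\to0$. Pass to a subsequence along which the polynomials $a_\alpha$ of $Q_k$ converge. By (5.3) at $t=+\infty$ and (4.3), the Blaschke products $a_\alpha'/a_\alpha'^*$ converge to the same limit as $a_\alpha/a_\alpha^*$ for large $\operatorname{Im}z$. By the theorems of Vitali and Hurwitz, $a'_\alpha-a_\alpha\to0$. This has two consequences.

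1. There is $r_0>0$ such that every $Q'\in\mathcal M_m$ within distance $r_0$ of $\mathcal M_m(K)$ lies in $\mathcal M_m(K')$.
2. If $Q_k=Q$ is constant, then (5.3) at $t=0$ gives $W_\alpha'\to W_\alpha$. So the immersion is an embedding.

We also need that $\mathcal M_m(K')$ is closed in $\mathcal H$. Take a Cauchy sequence in it along which the $a_\alpha$ converge. By (5.3), the polynomials $W_\alpha$ converge uniformly in $t$. For fixed $z$, their limit solves a linear homogeneous equation in $t$. It tends to $a_\alpha v_\alpha$ as $t\to-\infty$ and to $a_\alpha^*v_\alpha$ as $t\to+\infty$. These two polynomials have no common zero, so the limit vanishes nowhere. Hence the Weyl curves converge in $\operatorname{Rat}_m$, as required.

### 5.3 Tangent spaces

Let $Q\in\mathcal M_m(K')$, and let $T_Q\subset\mathcal H$ be the tangent space. We use the resolvent of the linearized problem, as in the theory of squared eigenfunctions [6]. Define
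$$Z=B\,\mathcal I_z(B^{-1}\eta B)\,B^{-1},\qquad \mathcal P\eta=\Big[\oint_\Sigma Z,\;G\Big].$$
By (5.1), $\|\mathcal P\|\le C$. For $\eta=\delta Q\in T_Q$, (5.4) gives $Z=\delta B\,B^{-1}$, so $\mathcal P\delta Q=\delta Q$.

We claim that $\mathcal P\eta\in T_Q$ for every $\eta\in\mathcal H$. By density we may take $\eta$ smooth with compact support. Then $Z$ is $\mathfrak g_{\mathbb C}$-valued and meromorphic off the real axis. With $V=zG+Q$, it satisfies $Z^*=-Z$ and $Z_t=[V,Z]+\eta$. Let $Y=Y_1z^{-1}+\cdots$ be the sum of its principal parts. Then $Y_1=\oint_\Sigma Z$ and
$$Y^*=-Y,\qquad Y_t=[V,Y]+[Y_1,G].\tag{5.5}$$

For $z\in\mathbb C_+$, the $\mathfrak n_+$-component of $\mathcal I_z$ is an integral from $+\infty$. For $z\in\mathbb C_-$, it is an integral from $-\infty$. Therefore
$$Z(0,z)\equiv-\int_0^{\pm\infty}\psi^{-1}\eta\,\psi\,dt\pmod{\operatorname{Ad}(B_u)\mathfrak p_-},\qquad z\in\mathbb C_\pm,$$
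where $\psi=Be^{ztG}B_u^{-1}$ is entire in $z$. The algebra $\operatorname{Ad}(B_u)\mathfrak p_-$ is the stabilizer of $w(z)$. So the vector field along $w$ induced by $Z(0,z)$ is holomorphic off the real axis.

The difference $Y-Z$ is also holomorphic there. The function $Y$ has no real poles and vanishes at $\infty$. Hence $Y(0,z)$ induces a tangent vector $\delta w$ to $\operatorname{Rat}_m$.

Let $\delta B$ and $\delta Q$ be the corresponding variations, and put $E=Y-\delta B\,B^{-1}$. This function also satisfies (5.5). Moreover, $\varepsilon=B_u^{-1}E(0,z)B_u$ lies in $\mathfrak p_-$, and $\varepsilon^*=-\varepsilon$ gives $\varepsilon\in\mathfrak l$. It follows that $B\varepsilon B^{-1}$ satisfies (5.5) with the same initial value as $E$.

The differential equation in (5.5) can be written
$$E_t=[G,zE-E_1]+[Q,E].$$
This is a linear ordinary differential equation on the finite-dimensional space of strictly proper rational functions with a fixed denominator. Hence $E=B\varepsilon B^{-1}$, and
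$$\mathcal P\eta-\delta Q=[E_1,G]=[\varepsilon_1,G]=0.$$
Thus $\mathcal P$ is a projector onto $T_Q$.

### 5.4 The symplectic form

Define $Z^+$ and $\mathcal P^+$ in the same way, with $\mathcal I_z$ normalized at $t=+\infty$. The proof of the claim did not use the normalization of the $d$-part. So $\mathcal P^+$ also maps $\mathcal H$ into $T_Q$, and $\|\mathcal P^+\|\le C$.

Let $\delta Q\in T_Q$ and $Y'=\delta B\,B^{-1}$, and let $\eta$ have compact support. Then
$$\partial_t\langle Y',Z^+\rangle=\langle\delta Q,Z^+\rangle+\langle Y',\eta\rangle .$$
Both $Y'$ and $Z^+$ are bounded. The first vanishes at $-\infty$ and the second at $+\infty$. Integrating over $t$ and then over $\Sigma$, we obtain
$$\Omega(\delta Q,\eta)=\Omega(\delta Q,\mathcal P^+\eta).$$
By density this holds for all $\eta\in\mathcal H$. Take $\eta=\mathcal J\delta Q$ and $\delta'Q=\mathcal P^+\eta\in T_Q$. Then
$$\Omega(\delta Q,\delta'Q)=\|\mathcal J\delta Q\|^2\ge C^{-1}\|\delta Q\|\,\|\delta'Q\|.\tag{5.6}$$
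So $\Omega$ is non-degenerate on $T_Q$, uniformly in $Q$.

### 5.5 Uniform charts

Let $Q\in\mathcal M_m(K)$. By (5.1), for $\eta$ in a ball of $\mathcal H$ of uniform radius, the equation
$$M=I+\mathcal I_z(B^{-1}\eta BM),\qquad z\in\Sigma,$$
has a unique solution $M(\eta)$ of finite norm $\|\cdot\|_*$. It is given by a uniformly convergent Neumann series. Let $\mathcal N(\eta)$ be the $\mathfrak q$-component of $[\oint_\Sigma B(M(\eta)-I)B^{-1},G]$. This is an analytic map with uniform bounds, and its linear part is $\mathcal P$.

If $Q+\eta\in\mathcal M_m$ and $\eta$ is small, then consequence 1 of Section 5.2 and (5.2) give $M(\eta)=B^{-1}B'$. Hence $\eta=\mathcal N(\eta)$.

The map $(1-\mathcal P)\mathcal N$ has zero differential at $0$. So there is a uniform $r<r_0/2$ such that, for $\theta\in T_Q$ with $\|\theta\|<r$, the equation
$$\eta=\theta+(1-\mathcal P)\mathcal N(\eta)$$
has a unique solution $\eta=\Psi(\theta)$ with $\|\eta\|<2r$. The contraction argument also applies to complex $\theta$, so $\Psi$ is analytic with uniform bounds. Clearly $\mathcal P\Psi(\theta)=\theta$.

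Every point $Q+\eta\in\mathcal M_m$ with $\|\eta\|<2r$ and $\|\mathcal P\eta\|<r$ lies on this graph. The set of $\theta$ with $Q+\Psi(\theta)\in\mathcal M_m$ contains $0$. It is open by invariance of domain, and it is closed by Section 5.2. It is therefore the whole ball.

By (4.4), $\partial_t^kQ$ is a polynomial in the coefficients $B_j=\oint_\Sigma z^{j-1}B$, and each of its terms contains a factor $[G,B_j]$. Since $B'=BM(\Psi(\theta))$, the map $\Psi$ is uniformly analytic into every Sobolev space $H^k$. In the same way, (5.3) gives $\|Q'-Q\|_{H^k}\le C_k\|Q'-Q\|$ on $\mathcal M_m(K)$. Interpolation between $H^k$ and $H^{-k}$ then gives $\|Q'-Q\|\le C_k\|Q'-Q\|_{H^{-k}}$. We have proved the following.

**Theorem 2.** *For every $G$ and every charge $m$, the set $\mathcal M_m$ is a connected real-analytic symplectic submanifold of $(\mathcal H,\Omega)$. It is diffeomorphic to $\operatorname{Rat}_m$ and has dimension (4.2). For each compact $K\subset\mathbb C_+$ there are $r,C>0$ such that the following hold at every $Q\in\mathcal M_m(K)$.*

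*(a) There is a projector $\mathcal P$ onto $T_Q$ with $\|\mathcal P\|\le C$. The part of $\mathcal M_m$ in $\{Q+\eta:\|\eta\|<2r,\ \|\mathcal P\eta\|<r\}$ is a graph over the ball of radius $r$ in $T_Q$. Its parametrization is analytic into every $H^k$, with bounds independent of $Q$.*

*(b) For every nonzero $\delta Q\in T_Q$ there is a nonzero $\delta'Q\in T_Q$ satisfying (5.6).*

*Moreover, the distances defined by all the norms $H^s$, $s\in\mathbb R$, are equivalent on $\mathcal M_m(K)$.*

For $\mathfrak g=\mathfrak{su}(n)$, Theorem 1 identifies the space of discrete scattering cosets of [20] with the disjoint union of the irreducible varieties $\operatorname{Rat}_m$. Theorem 2 proves the conjectured non-degeneracy on each of them.

## 6 Explicit solutions for the $SU(2)$ and $SU(3)$ systems

For $SU(2)$ and diagonal $G$, the Weyl curve is the rational function $w=B_{12}/B_{22}$, taken at the origin. The manifold $\mathcal M_m$ has dimension $4m$, as in [14].

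The real system considered in [9] is the reduction $S=S^T$. Replacing $B(z)$ by $\overline{B(-\bar z)}$ sends $S$ to $S^T$ and $w(z)$ to $\overline{w(-\bar z)}$. By Theorem 1, the real multisolitons of charge $m$ correspond exactly to the real rational functions of $iz$ that have degree $m$ and vanish at infinity. By [4], they form $m+1$ connected families.

For $SU(3)$, take
$$H=\operatorname{diag}(h_1,h_2,h_3),\quad h_1>h_2>h_3,\qquad S_0=-ix\operatorname{diag}(k_1,k_2,k_3).$$
Then $a_1$ is the denominator of the first row of $u^{-1}$, and $a_2$ is the denominator of the last column of $u$. The data of charge $(1,1)$ are therefore
$$u=\begin{pmatrix}1&\dfrac{y_1}{z-\mu_1}&\dfrac{y_3}{z-\mu_2}\\[2mm]0&1&\dfrac{y_2}{z-\mu_2}\\[2mm]0&0&1\end{pmatrix},\qquad y_1y_2=(\mu_2-\mu_1)y_3,\qquad y_3\neq0.$$
This is a smooth manifold of real dimension eight.

Gluing the germs of $\psi_0u\psi_0^{-1}$ multiplies $y_1$, $y_2$, $y_3$ by $e^{\phi_1}$, $e^{\phi_2}$, $e^{\phi_1+\phi_2}$, where
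$$\phi_j=-i(k_j-k_{j+1})x/\mu_j-i(h_j-h_{j+1})\mu_jt.$$
From now on $y_j$ denotes the evolved quantity. Put
$$\beta_j=2\operatorname{Im}\mu_j,\qquad A_j=\beta_j+|y_j|^2/\beta_j,\qquad \tau=A_1A_2+|y_3|^2 .$$

Assume first that $\mu_1\ne\mu_2$, and let $f=B(\mu_1)e_1$ and $g=B(\bar\mu_2)e_3$. The columns of $B$ are
$$e_1+\frac{i\beta_1(f-e_1)}{z-\bar\mu_1},\qquad e_2+\frac{y_1f}{z-\mu_1}-\frac{\bar y_2g}{z-\bar\mu_2},\qquad e_3+\frac{i\beta_2(e_3-g)}{z-\mu_2}.$$
Regularity of $Bu^*$ at $\bar\mu_1$ and of $Bu^{-1}$ at $\mu_2$ gives
$$iA_1f+\bar y_3g=i\beta_1e_1-\bar y_1e_2,\qquad y_3f+iA_2g=i\beta_2e_3-y_2e_2 .$$
Solving these equations, we obtain
$$S_{12}=\frac{\beta_1(A_2y_1-iy_3\bar y_2)}{\tau},\qquad S_{23}=\frac{\beta_2(A_1y_2+iy_3\bar y_1)}{\tau},\qquad S_{13}=\frac{\beta_1\beta_2y_3}{\tau},$$
$$S_{11}=-ik_1x-i\beta_1\Big(1-\frac{\beta_1A_2}{\tau}\Big),\qquad S_{33}=-ik_3x+i\beta_2\Big(1-\frac{\beta_2A_1}{\tau}\Big).\tag{6.1}$$
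The remaining entries follow from $S\in\mathfrak{su}(3)$. By continuity, (6.1) also holds for $\mu_1=\mu_2$.

For $\mu_1=\mu_2$ the constraint becomes $y_1y_2=0$. Its two branches are resonant solutions of the kind found in [24]. They cross at $y_1=y_2=0$, which is the $SU(2)$ soliton in the $(1,3)$ block. So the set of multisolitons with this fixed spectrum is singular, although $\mathcal M_{(1,1)}$ is smooth.

The example also shows that multisolitons must be sorted by charge, and not by the number of Darboux steps, for Theorem 2 to hold. The six-dimensional family $\mu_1=\mu_2$, $y_2=0$ comes from a single factor (2.1), up to a diagonal loop. Consider its tangent space at $y_1=0$, and put $\beta=\beta_1=\beta_2$.

A variation of $y_1$ changes only $S_{12}$ and $S_{23}$ above the diagonal, while the other variations change only $S_{13}$. So the two kinds are $\Omega$-orthogonal. On two variations of $y_1$, the form $\Omega$ is proportional to
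$$\int\frac{(h_1-h_2)\beta^2-(h_2-h_3)|y_3|^2}{\tau^2}\,|e^{\phi_1}|^2\,dt=\frac1\beta\int\partial_t\frac{|e^{\phi_1}|^2}{\tau}\,dt=0 .$$
Hence $\Omega$ is degenerate on this smaller family.

## 7 Conclusions

We have shown that the multisolitons of the generalized coupled dispersionless system over any compact simple Lie algebra are the nonsingular quasi-Grammians (3.4). They are classified by an incoming vacuum and a based rational curve in the adjoint orbit of $G$. For each charge they form a connected symplectic manifold, whose geometry stays uniformly controlled when spectral parameters collide.

The manifolds $\mathcal M_m$ depend only on the second equation of (1.2). Theorem 2 therefore applies equally to the $N$-wave and multicomponent nonlinear Schrödinger equations with that spectral problem. We have not treated dynamical stability, which is the other main result of [14]. Nor have we treated noncompact Lie algebras, for which the positivity in (3.2) is lost.
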